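\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\kC}{\mathfrak{C}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp fully nonlinear Sobolev inequalities]{Sharp fully nonlinear Sobolev inequalities on smooth metric measure spaces}
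\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{smooth metric measure space; $\sigma_k$-curvature; curvature-dimension condition; quasi-Einstein; weighted Einstein}
\subjclass[2020]{Primary 53C21; Secondary 35J60, 58E35}

\begin{abstract}
We prove a sharp Sobolev inequality of $\sigma_2$-type on every closed smooth metric measure space satisfying the curvature-dimension condition $CD(N-1,N)$, $N>2$. It is new even for Riemannian manifolds with a lower Ricci bound, and it shows that positive quasi-Einstein metrics are global extremizers of the total weighted $\sigma_2$-curvature. The same method proves Case's conjectured sharp $\sigma_k$-Sobolev inequality on the weighted hemisphere for every real $m>k-1$. We also prove that weighted Einstein manifolds with positive scale are stable when $m>1$, as Case conjectured, and show that this fails when $m\leq1$.
\end{abstract}
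\maketitle

\section{Introduction}
\label{sec:intro}

The sharp Sobolev inequality on the round sphere has two well-known generalizations. The first weakens the hypothesis on the space: the inequality persists under a lower bound on the Ricci tensor~\cite{Ilias}, or on its Bakry--\'Emery analogue~\cite[Chapter~6]{BGL}. The second replaces the scalar curvature by the $\sigma_k$-curvature. On the sphere, the resulting fully nonlinear inequalities are due to Guan, Viaclovsky and Wang~\cite{GVW,GuanWang} in the positive $k$-cone (cf.\ \cite{BV,ChangYang} when $2k=n$), and to Ge, Wang and Wei~\cite{GeWang,GWW1,GWW2} in the larger $(k-1)$-cone. Wu~\cite{Wu} recently extended the case $k=2$ to positive Einstein manifolds. To our knowledge, no sharp inequality of this kind was known under a curvature \emph{bound}.

The weighted $\sigma_k$-curvatures of Case~\cite{Case} give a common setting for the two directions. Case showed that quasi-Einstein metrics are stable critical points of the total weighted $\sigma_k$-curvature in the variational cases. He conjectured a sharp Sobolev inequality for the model space, as well as the stability of weighted Einstein metrics. In this article we prove a sharp fully nonlinear Sobolev inequality under a Bakry--\'Emery Ricci bound, and we address both conjectures. We begin with some notation.

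Let $(M^n,g,v,m,\mu)$ be a connected smooth metric measure space in the sense of~\cite{Case}, with $n\geq2$. Set
\[ N:=m+n,\qquad \phi:=-m\ln v,\qquad \Ric_\phi^m:=\Ric+\nabla^2\phi-\tfrac1m\,d\phi\otimes d\phi . \]
Let $\delta_\phi$ and $\Delta_\phi$ be the divergence and Laplacian of the measure $v^m\dvol$. We write $\nu$ for the probability measure proportional to $v^m\dvol$; integrals are taken with respect to $\nu$ unless a measure is displayed. We allow $m=0$, in which case $v=1$. If $M$ is closed, $N>2$ and $\Ric_\phi^m\geq(N-1)g$, the classical sharp Sobolev inequality states that
\[ \frac1N\int|\nabla u|^2u^{-N}\geq\frac1{N-2}\biggl[\Bigl(\int u^{-N}\Bigr)^{\frac{N-2}N}-\int u^{2-N}\biggr] \]
for all smooth $u>0$. Our main result is its fully nonlinear analogue. Denote
\[ p_1(u):=\tfrac2N\,u\Delta_\phi u+u^2-|\nabla u|^2 . \]
On the unit sphere, this is the normalized scalar curvature of $u^{-2}g$.

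\begin{thm}
\label{thm:cd}
Let $(M^n,g,v,m,\mu)$ be closed, with $m\geq0$, $N>2$ and $\Ric_\phi^m\geq(N-1)g$. Every smooth $u>0$ with $p_1(u)\geq0$ satisfies
\begin{multline}
\label{eqn:cd}
\frac1{N(N-1)}\int|\nabla u|^2\bigl(Np_1(u)+|\nabla u|^2+(N-2)u^2\bigr)u^{-N}\\
\geq\frac1{N-4}\biggl[\Bigl(\int u^{-N}\Bigr)^{\frac{N-4}N}-\int u^{4-N}\biggr],
\end{multline}
where the right-hand side means $\frac14\ln\int u^{-4}+\int\ln u$ if $N=4$. If $p_1(u)>0$, then equality holds if and only if either $u$ is constant, or $m=0$, $(M,g)$ is the unit sphere and $u^{-2}g$ is round.
\end{thm}

The sign condition on $p_1(u)$ cannot be dropped, even on the sphere~\cite{GWW1,GWW2}. When $m=0$, $n\geq5$ and $g$ is Einstein, \eqref{eqn:cd} is Wu's inequality~\cite[Theorem~C]{Wu} between the total $\sigma_2$-curvature and the volume. His proof uses the existence of smooth minimizers in a conformal class~\cite{GeWang}. Under a Ricci bound alone, the energy in~\eqref{eqn:cd} is no longer the total $\sigma_2$-curvature of $u^{-2}g$, so that theory does not apply.

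The \emph{weighted conformal class} $\kC$ of $(g,v)$ consists of the pairs $(u^{-2}g,u^{-1}v)$ with $u\in C^\infty(M;\bR_+)$. Let $\mF_k\colon\kC\to\bR$ be the integral of the weighted $\sigma_k$-curvature $\sigma_{k,\phi}^m$ against the unnormalized weighted volume element, and let $\mF_0$ be the weighted volume. A space is \emph{weighted Einstein} if its weighted Schouten tensor is $P_\phi^m=\lambda g$ for a constant $\lambda$. In that case $\sigma_{1,\phi}^m+m\kappa v^{-1}=N\lambda$ for a constant $\kappa$, called the \emph{scale}, and the space is \emph{quasi-Einstein} if $\kappa=0$.

\begin{cor}
\label{cor:qe}
Let $(M^n,g,v,m,\mu)$, $m>0$, be a closed quasi-Einstein manifold with $\lambda>0$. Among the elements of $\kC$ with the same weighted volume and with $\sigma_{1,\phi}^m>0$, the pair $(g,v)$ is the unique minimizer of $\mF_2$ if $N>4$, and the unique maximizer if $N<4$. Moreover, $\sigma_{2,\phi}^m$ is constant only at the homothetic rescalings of $(g,v)$.
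\end{cor}

For $k=2$, this makes the stability theorem~\cite[Theorem~1.2]{Case} global, and it removes the conformal flatness and ellipticity assumptions from the uniqueness theorem~\cite[Theorem~1.3]{Case}.

For $k\geq3$ the weighted $\sigma_k$-curvature is variational only in the locally conformally flat case. The model is the \emph{weighted hemisphere} $(S^n_+,d\theta^2,x_{n+1},m,1)$. Here conformal factors are smooth and positive up to the equator, and no boundary condition is imposed.

\begin{thm}
\label{thm:hemisphere}
Let $k\geq2$ and $m>k-1$. Let $\kC$ be the weighted conformal class of the weighted hemisphere, and let $C_k$ be the value of $\mF_k\mF_0^{-(N-2k)/N}$ at $(d\theta^2,x_{n+1})$. Every element of $\kC$ with $\sigma_{j,\phi}^m\geq0$ for $1\leq j\leq k-1$ satisfies
\[ \mF_k\geq C_k\,\mF_0^{\frac{N-2k}N}\quad\text{if }2k<N,\qquad \mF_k\leq C_k\,\mF_0^{\frac{N-2k}N}\quad\text{if }2k>N . \]
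If these curvatures are positive and $2k\neq N$, then equality holds if and only if
\begin{equation}
\label{eqn:extremal}
u=c+\zeta\cdot x,\qquad \zeta_{n+1}=0,\quad |\zeta|<c .
\end{equation}
The functions~\eqref{eqn:extremal} are also the only conformal factors for which $\sigma_{k,\phi}^m$ is constant.
\end{thm}

When $2k=N$ there is a sharp Moser--Trudinger inequality; see Theorem~\ref{thm:general}. For $2k<N$ and $m>k-1$, Theorem~\ref{thm:hemisphere} proves~\cite[Conjecture~7.8]{Case} in a larger cone than conjectured. For $2k>N$ it shows that the conjectured inequality must be reversed. Without a boundary condition the conjecture can fail at $m=k-1$; see Remark~\ref{rk:sharp}. If $m$ is an integer and $u$ is even across the equator, the inequality follows from~\cite{GuanWang,GWW2} by lifting to $S^N$. For other $m$ there is no lift, and the equation is singular along the equator.

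Theorems~\ref{thm:cd} and~\ref{thm:hemisphere} have a single proof, which uses neither a fully nonlinear flow nor the Evans--Krylov theorem. There are three steps. First, we solve an auxiliary equation by Perron's method, and obtain $C^{1,1}$ regularity from the fact that the \emph{linear} heat flow almost preserves subsolutions. Second, the energy is convex as a function of $u^N$, so solving the auxiliary equation turns a minimizing sequence into a sequence of approximate critical points. Third, an Obata-type inequality forces these to converge to a constant.

Several of the ingredients have antecedents. The regularization of envelopes by averaging goes back to Bedford and Taylor~\cite{BT}. The second step is a form of inverse iteration (cf.\ \cite{AK}). For $k=2$, our Obata-type inequality is a version of Wu's reference curvature identity~\cite{Wu}. We enlarge the cone using the operators $\sigma_k+s\sigma_{k-1}$ (cf.\ \cite{GLW}) and a penalization similar to Berman's~\cite{Berman}.

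Our last result concerns weighted Einstein manifolds with $\mu=0$ and $\kappa>0$. These are critical points of Case's scale-invariant functionals $\mY_k$, which are modeled on the Gagliardo--Nirenberg quotient. He expressed the second variation of $\mY_k$ through two quadratic forms $I_1$ and $I_2$, recalled in Section~\ref{sec:stable}, and conjectured that they are positive~\cite[Conjecture~6.6]{Case}.

\begin{thm}
\label{thm:stable}
Let $(M^n,g,v,m,0)$ be a closed weighted Einstein manifold with $\lambda>0$ and $\kappa>0$. If $m>1$, then $I_1$ is positive definite, and $I_2$ is nonnegative with kernel $\bR v$. In particular, the second variation of $\mY_k$ is positive definite for $k\in\{1,2\}$ with $2k<N$. If $0<m\leq1$, these conclusions fail on the round sphere.
\end{thm}

We do not treat the Gagliardo--Nirenberg conjecture~\cite[Conjecture~7.13]{Case}, nor the inequalities between two total curvatures found in~\cite{GuanWang,GWW2,Wu}.

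Section~\ref{sec:algebra} contains the algebra we need, and Section~\ref{sec:smms} the variational identities and the convexity of the energy. In Section~\ref{sec:obata} we prove the Obata-type results. In Section~\ref{sec:envelope} we solve the auxiliary equation. In Section~\ref{sec:sobolev} we prove Theorem~\ref{thm:cd}, Corollary~\ref{cor:qe} and Theorem~\ref{thm:hemisphere}. In Section~\ref{sec:stable} we prove Theorem~\ref{thm:stable}.

\section{Algebraic preliminaries}
\label{sec:algebra}

Until the end of Section~\ref{sec:sobolev} we treat two cases in parallel:
\begin{itemize}
\item[(C)] $k=2$, $m\geq0$ and $N>2$;
\item[(H)] $k\geq2$ and $m>k-1$.
\end{itemize}
In both cases $k<N$. Consider pairs $X=(B,b)$, where $B$ is a symmetric $n\times n$ matrix and $b\in\bR$; the entry $b$ is omitted if $m=0$. We think of $b$ as an eigenvalue of multiplicity $m$. Accordingly, set
\[ \one:=(\mathrm{Id},1),\quad \tr X:=\tr B+mb,\quad |X|^2:=|B|^2+mb^2,\quad X^\circ:=X-\tfrac{\tr X}N\one . \]
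Define $p_j(X)$, $j\leq k$, so that $\binom Njp_j(X)$ is the coefficient of $t^j$ in $(1+tb)^m\det(\mathrm{Id}+tB)$. Then
\begin{equation}
\label{eqn:p}
p_1=\frac{\tr X}N,\qquad p_2=p_1^2-\frac{|X^\circ|^2}{N(N-1)},\qquad \frac{d}{dt}p_j(X+t\one)=jp_{j-1}(X+t\one).
\end{equation}
These identities are classical for integer $m$, and hence hold for all $m$. For $Y=(X,s,\xi)$ with $s\in\bR$ and $\xi\in\bR^n$, set
\[ Q(Y):=p_k(X)+sp_{k-1}(X)-\frac{4|\xi|^2}{N(N-1)} . \]
In case (H) the variable $\xi$ is absent. Let $e:=(\one,0,0)$, and let $\Gamma$ be the component of $\{Q\neq0\}$ containing $e$.

A homogeneous polynomial $Q$ of degree $k$ with $Q(e)>0$ is \emph{hyperbolic} with respect to $e$ if $t\mapsto Q(Y+te)$ has only real roots for every $Y$. In that case G{\aa}rding~\cite{Garding} proved the following: $\Gamma$ is a convex cone, and consists of those $Y$ for which all roots are negative; $Q$ is hyperbolic with respect to each element of $\Gamma$; $Q^{1/k}$ is concave on $\Gamma$; and every iterated derivative of $Q$ along elements of $\overline\Gamma$ is nonnegative on $\Gamma$.

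\begin{lem}
\label{lem:cone}
The polynomial $Q$ is hyperbolic with respect to $e$. Moreover:
\begin{enumerate}
\item $\overline\Gamma$ contains $(0,1,0)$ and $((B,0),0,0)$ for all $B\geq0$. In case \textup{(H)} it also contains $((0,1),0,0)$.
\item If $s\geq0$, then $Y\in\Gamma$ if and only if $p_1(X),\dotsc,p_{k-1}(X)$ and $Q(Y)$ are positive.
\item If $Y\in\Gamma$ and $s\geq0$, then $Q^{1/k}\leq p_1+s$ and $|X^\circ|^2\leq N(N-1)p_1(p_1+s)$.
\item If $Y\in\Gamma$ and $s=0$, then $p_j\geq Q^{j/k}$ for $j<k$. Equality for $j=1$ implies $X^\circ=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (C),
\[ Q=\Bigl(p_1+\frac s2\Bigr)^2-\frac{s^2}4-\frac{|X^\circ|^2+4|\xi|^2}{N(N-1)} \]
is a Lorentzian quadratic form. Hyperbolicity and (1) follow.

In case (H), let $B_i$ be the eigenvalues of $B$. There is a constant $c>0$ such that $Q$ is a positive multiple of $f^{(k)}(0)$, where
\begin{equation}
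\label{eqn:gf}
f(t):=(1+cst)(1+bt)^m\prod_i(1+B_it).
\end{equation}
Let $s$, $b$ and the $B_i$ lie in the open upper half-plane. Then so do $t_0:=-1/b$ and the other zeros of $f$. We claim that, for $j\leq k$, $f^{(j)}$ is $(t-t_0)^{m-j}$ times a polynomial with no zeros in the closed lower half-plane. Indeed, if this holds for some $j<k$, and $t_l$ are the zeros of the polynomial, then
\[ \frac{f^{(j+1)}}{f^{(j)}}=\frac{m-j}{t-t_0}+\sum_l\frac1{t-t_l} \]
has positive imaginary part in the closed lower half-plane, since $m>j$. Thus $f^{(k)}(0)\neq0$. It follows that $Q$ is hyperbolic with respect to $(\one,1)$, and that the corresponding cone contains every $Y$ with $B$, $b$ and $s$ positive. Since $Q(\one,s)=1+s$, this cone contains $e$. This proves hyperbolicity and (1).

For $1\leq j<k$, \eqref{eqn:p} shows that $\partial_e^{k-j}Q$ is a positive multiple of $p_j+\frac jksp_{j-1}$. This gives the sufficiency in (2). Conversely, $p_j$ is a positive multiple of $\partial_s\partial_e^{k-1-j}Q$, so $p_1,\dotsc,p_{k-1}\geq0$ on $\Gamma$. These inequalities are strict by~\eqref{eqn:p}, since $\Gamma$ is open. Finally, (3) and (4) follow from $\partial_e^{k-2}Q>0$ and Maclaurin's inequalities for the roots of $t\mapsto Q(Y-te)$.
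\end{proof}

It is convenient to encode the inequality $Q^{1/k}>\tau$ by a globally defined function. Given any $Y$ and any $\tau>0$, let $F(Y,\tau)$ be the unique $t\in\bR$ such that $Y-te\in\Gamma$ and $Q(Y-te)=\tau^k$. Thus $F(Y,\tau)>0$ if and only if $Y\in\Gamma$ and $Q(Y)>\tau^k$.

\begin{lem}
\label{lem:F}
The function $F$ is smooth, concave, $O(n)$-invariant and homogeneous of degree one, and its gradient is bounded. It is nondecreasing along $\overline\Gamma$, nonincreasing in $\tau$, and satisfies $\partial_eF=1$. In case \textup{(H)}, if $B$ is diagonal, then
\begin{equation}
\label{eqn:sign}
\Bigl(\frac{\partial F}{\partial b}-m\frac{\partial F}{\partial B_i}\Bigr)(B_i-b)\geq0\qquad\text{for each }i .
\end{equation}
\end{lem}

\begin{proof}
Smoothness follows from $\partial_eQ>0$ on $\Gamma$, and concavity from that of $Q^{1/k}$. Concavity and homogeneity yield
\[ F(Y+Y',\tau+\tau')-F(Y,\tau)\geq F(Y',\tau')\geq-C|Y'|-\tau' \]
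for $\tau'>0$. Together with the evident monotonicity, this bounds the gradient. The $Y$-gradient of $F$ is a positive multiple of the gradient of $Q$ at $Y-Fe\in\Gamma$, and $B_i-b$ is unchanged by this shift. By~\eqref{eqn:gf},
\[ \partial_bQ-m\,\partial_{B_i}Q=(B_i-b)\,\partial_b\partial_{B_i}Q . \]
The last derivative is nonnegative on $\Gamma$ by Lemma~\ref{lem:cone}(1). This proves~\eqref{eqn:sign}.
\end{proof}

\section{Variational properties of the curvatures}
\label{sec:smms}

We now attach a space to each case. In case (C), $M$ is closed and $\mR:=\Ric_\phi^m-(N-1)g\geq0$; we set $\mD:=C^\infty(M)$. In case (H), $M$ is the weighted hemisphere, for which $\mR=0$; we let $\mD$ consist of the restrictions of smooth functions on $S^n$ which are even in $x_{n+1}$.

Set $\beta:=\nabla\ln v$ and $D^2u:=(\nabla^2u,\lp\beta,\nabla u\rp)$, so that $\tr D^2u=\Delta_\phi u$. The Bochner formula reads
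\begin{equation}
\label{eqn:bochner}
\int(\Delta_\phi f)^2=\int|D^2f|^2+\Ric_\phi^m(\nabla f,\nabla f),\qquad f\in\mD .
\end{equation}
For positive $u\in C^\infty(M)$, define
\[ A_u:=2uD^2u+(u^2-|\nabla u|^2)\one,\qquad \xi_u:=u\,\mR^{1/2}\nabla u,\qquad \chi:=u^2+|\nabla u|^2 . \]
Set $p_j(u):=p_j(A_u)$ for $j<k$, and $p_k(u):=Q(A_u,0,\xi_u)$. For $s\geq0$, set
\[ p^s(u):=p_k(u)+sp_{k-1}(u),\qquad \mU_s:=\bigl\{u:(A_u,s,\xi_u)\in\Gamma\text{ wherever }v>0\bigr\}. \]
The sets $\mU_s$ increase with $s$ and contain the positive constants. If $(g,v)$ is quasi-Einstein with $\lambda=\frac{N-2}2$, then $\mR=0$, and the conformal transformation laws~\cite[Lemma~3.3]{Case} give
\begin{equation}
\label{eqn:dictionary}
\sigma_{j,\phi}^m(u^{-2}g,u^{-1}v)=\Bigl(\frac{N-2}2\Bigr)^j\binom Njp_j(u).
\end{equation}

Let $T_j:=\partial p_j/\partial B$, evaluated at $A_u$. In case (H), the first entry of $A_u$ is bounded and the second is $O(v^{-1})$. Hence $p_j(u)=O(v^{-j})$ and $T_j=O(v^{1-j})$. Since $m>k-1$, the integrals below converge and integration by parts produces no boundary terms.

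\begin{lem}
\label{lem:linearization}
For $1\leq j\leq k$ and $\psi\in C^\infty(M)$,
\begin{gather}
\label{eqn:linearization}
Dp_j(u)[u\psi]=2j\psi\,p_j(u)+2u^N\delta_\phi\bigl(u^{2-N}T_j\nabla\psi\bigr),\\
\label{eqn:minkowski}
2\delta_\phi\bigl(u^{-N}T_j\nabla u\bigr)=ju^{-N-1}\bigl(p_j(u)-\chi\,p_{j-1}(u)\bigr).
\end{gather}
\end{lem}

\begin{proof}
In case (H), \eqref{eqn:linearization} is~\cite[Proposition~5.1]{Case}. Alternatively, for integer $m$ it is Viaclovsky's formula~\cite{Viaclovsky} for $O(m+1)$-invariant functions on $S^N$, and after multiplication by $\binom Nj$ both sides are polynomials in $m$.

In case (C), we have
\[ DA_u[u\psi]=2\psi A_u+2u^2D^2\psi+2u\,(du\otimes d\psi+d\psi\otimes du,0)-2u\lp\nabla u,\nabla\psi\rp\one . \]
Taking the trace gives the case $j=1$, where $T_1=g/N$. For $j=2$, write $A_u=(B,b)$, $\sigma:=\tr A_u$ and $T:=\sigma g-B=\binom N2T_2$. The commutation formula
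\[ \delta_\phi\nabla^2u=\nabla\Delta_\phi u+\Ric_\phi^m(\nabla u)+m\lp\beta,\nabla u\rp\beta \]
yields
\[ \delta_\phi T=u^{-1}\bigl(NT-(N-1)\sigma g\bigr)\nabla u+m(\sigma-b)\beta-2u\,\mR(\nabla u). \]
Substitute this into the right-hand side of~\eqref{eqn:linearization}. The last term accounts for the variation of $|\xi_u|^2$, and the others for that of $p_2(A_u)$.

Finally, $DA_u[1]=u^{-1}(A_u+\chi\one)$ and $D\xi_u[1]=u^{-1}\xi_u$. Hence $Dp_j(u)[1]=ju^{-1}(p_j+\chi p_{j-1})$. Comparing with~\eqref{eqn:linearization} for $\psi=u^{-1}$ gives~\eqref{eqn:minkowski}.
\end{proof}

By~\eqref{eqn:linearization}, the linearization of $p_j(u)u^{-N}$ with respect to $\ln u$ is self-adjoint. Therefore
\[ \mG_j(u):=-\int_0^1\Bigl(\int p_j(u^t)\,u^{-tN}\ln u\Bigr)dt \]
satisfies
\begin{equation}
\label{eqn:G}
D\mG_j(u)[u\psi]=-\int p_j(u)u^{-N}\psi,\qquad (N-2j)\,\mG_j(u)=\int p_j(u)u^{-N}-1 .
\end{equation}
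We write $\mG^s:=\mG_k+s\mG_{k-1}$. The next lemma shows that, in case (C), the energy $\mG_2$ does not involve the curvature of $M$. On the sphere the formula is known; cf.\ \cite{FP}.

\begin{lem}
\label{lem:energy}
In case \textup{(C)},
\[ \mG_2(u)=\frac{\int u^{4-N}-1}{N-4}+\frac1{N(N-1)}\int|\nabla u|^2\bigl(Np_1(u)+|\nabla u|^2+(N-2)u^2\bigr)u^{-N}, \]
where the first term means $-\int\ln u$ if $N=4$.
\end{lem}

\begin{proof}
Multiplying~\eqref{eqn:minkowski} by $u$ gives $\int p_2u^{-N}=\int\bigl(\chi p_1-T_2(\nabla u,\nabla u)\bigr)u^{-N}$. Using $2\nabla^2u(\nabla u,\nabla u)=\lp\nabla|\nabla u|^2,\nabla u\rp$ and integrating by parts, we find
\begin{align*}
N(N-1)\int T_2(\nabla u,\nabla u)u^{-N}&=\int|\nabla u|^2\bigl(3Np_1-(N-4)|\nabla u|^2-(N+2)u^2\bigr)u^{-N},\\
\int p_1u^{2-N}&=\int u^{4-N}+\frac{N-6}N\int|\nabla u|^2u^{2-N}.
\end{align*}
With~\eqref{eqn:G}, this gives the formula for $N\neq4$. The sign of $\mR$ was not used, and both sides are continuous in $m$ when $g$, $\phi$ and $u$ are fixed. The case $N=4$ follows.
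\end{proof}

The energies are convex in the variable $z=u^N$.

\begin{lem}
\label{lem:convex}
Let $u_0,u_1\in\mU_s$. For $t\in[0,1]$, define $z_t=u_t^N:=(1-t)u_0^N+tu_1^N$. Then $u_t\in\mU_s$,
\begin{equation}
\label{eqn:lower}
u_t^{(N-2)(k-1)}p_{k-1}(u_t)\geq(1-t)^{k-1}u_0^{(N-2)(k-1)}p_{k-1}(u_0),
\end{equation}
and
\begin{equation}
\label{eqn:convex}
\mG^s(u_1)\geq\mG^s(u_0)-\frac1N\int p^s(u_0)\,z_0^{-2}(z_1-z_0).
\end{equation}
If $u_0\leq u_1$, then $\mG^s(u_0)\geq\mG^s(u_1)$ and $\mG_{k-1}(u_0)\geq\mG_{k-1}(u_1)$.
\end{lem}

\begin{proof}
Set $Z(u):=u^{N-2}(A_u,s,\xi_u)$. Its entries are
\[ \frac2ND^2z-\frac{2(N-1)}{N^2z}(dz\otimes dz,0)+\Bigl(z-\frac{|\nabla z|^2}{N^2z}\Bigr)\one,\qquad sz^{1-2/N},\qquad \frac1N\mR^{1/2}\nabla z . \]
By Lemma~\ref{lem:cone}(1), $Z(u_t)-(1-t)Z(u_0)-tZ(u_1)\in\overline\Gamma$. Hence $u_t\in\mU_s$. Since $p_{k-1}=\partial_sQ$ is nondecreasing along $\overline\Gamma$, we obtain~\eqref{eqn:lower}. Let $\psi:=(z_1-z_0)/(Nz_t)$, so that $\partial_t\psi=-N\psi^2$. Then~\eqref{eqn:linearization} and~\eqref{eqn:G} give
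\[ \frac{d^2}{dt^2}\mG^s(u_t)=2\int\Bigl[u_t^2(T_k+sT_{k-1})(\nabla\psi,\nabla\psi)+\bigl((N-k)p^s+sp_{k-1}\bigr)\psi^2\Bigr]u_t^{-N}. \]
This is nonnegative because $T_k+sT_{k-1}=\partial Q/\partial B\geq0$ on $\Gamma$. Thus~\eqref{eqn:convex} holds. The last assertion follows from~\eqref{eqn:G}.
\end{proof}

\section{Obata-type theorems}
\label{sec:obata}

The following inequality applies to approximate as well as exact solutions. It uses~\eqref{eqn:minkowski} only for $j=1$ and $j=k$.

\begin{prop}
\label{prop:obata}
Let $u\in\mU_0$ and $q:=p_k(u)^{1/k}$. Let $\Phi$ be a Lipschitz function on the range of $u$. Then
\[ \frac2N\int\Phi'(u)|\nabla u|^2u^{-N}+\int\Phi(u)(p_1-q)u^{-N-1}\leq\int\bigl(\Phi(u)-q^{k-1}\bigr)(\chi-q)u^{-N-1}. \]
\end{prop}

\begin{proof}
Multiplying~\eqref{eqn:minkowski} for $j=1$ by $\Phi(u)$ shows that the left-hand side equals $\int\Phi(u)(\chi-q)u^{-N-1}$. Lemma~\ref{lem:cone}(4) and~\eqref{eqn:minkowski} for $j=k$ give
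\[ \int q^{k-1}(q-\chi)u^{-N-1}\geq\int(p_k-\chi p_{k-1})u^{-N-1}=0 . \qedhere \]
\end{proof}

\begin{thm}
\label{thm:obata}
Suppose that $p_k(u)$ is constant. In case \textup{(H)}, $u$ has the form~\eqref{eqn:extremal}. In case \textup{(C)}, either $u$ is constant, or $m=0$, $(M,g)$ is the unit sphere and $u^{-2}g$ is round.
\end{thm}

\begin{proof}
In case (H), $p_k$ is a polynomial of degree $k$ in $b$ with constant nonzero leading coefficient. Since $p_k(u)$ is bounded, the derivative of $u$ along the unit normal $\mathbf n$ vanishes on the equator. Hence $\lp\beta,\nabla u\rp$ extends continuously to the equator with value $\nabla^2u(\mathbf n,\mathbf n)$. In both cases it follows that $(A_u,0,\xi_u)\in\Gamma$ at a minimum point of $u$. The constant $p_k(u)$ is therefore positive, and $u\in\mU_0$ by connectedness.

Proposition~\ref{prop:obata} with $\Phi=q^{k-1}$ and Lemma~\ref{lem:cone}(4) give $A_u=q\one$; that is,
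\[ D^2u=(c-u)\one,\qquad c:=\frac{q+\chi}{2u}. \]
Thus $\nabla\chi=2c\nabla u$, so $c$ is constant. In case (H), this implies $u=c+\zeta\cdot x$, and the second entry of $D^2u$ gives $\zeta_{n+1}=0$. In case (C) with $m>0$, the second entry gives $u=c$ at every critical point, so $u$ is constant. If $m=0$, the conclusion is Obata's theorem~\cite{Obata}.
\end{proof}

To control the right-hand side in Proposition~\ref{prop:obata}, we need an $L^4$ bound on the gradient.

\begin{lem}
\label{lem:L4}
If $u\in\mU_0$ and $0<a_0\leq u\leq a_1$, then $\int|\nabla u|^4\leq C(a_0,a_1)\int p_k(u)$.
\end{lem}

\begin{proof}
By~\eqref{eqn:minkowski}, $\int\chi p_{j-1}\leq C\int p_j$ for $j\leq k$. Since $\chi\geq a_0^2$, iteration gives $\int\chi p_1\leq C\int p_k$. Lemma~\ref{lem:cone}(3) yields $|A_u|\leq Np_1$. Integrating $\delta_\phi(u^{-N}|\nabla u|^2\nabla u)$ therefore gives
\[ N\int|\nabla u|^4u^{-N-1}\leq\int|\nabla u|^2\Bigl(\frac{3N}2p_1+\frac{N+2}2|\nabla u|^2\Bigr)u^{-N-1}. \]
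The conclusion follows because $N>2$.
\end{proof}

\section{Envelopes of subsolutions}
\label{sec:envelope}

In this section we solve the equation $p^s(w)=hw^K$. In case (C) we assume that $\mR>0$, so that $\mR^{1/2}$ is smooth.

Let $H_t:=e^{t\Delta_\phi}$. For $t>0$ it maps $L^2(\nu)$ continuously into $\mD$, and $H_tf\to f$ smoothly as $t\to0$ when $f\in\mD$. In case (H) this follows by expanding in eigenfunctions. These are even polynomials, with eigenvalue $-d(d+N-1)$ in degree $d$, and by Bernstein's inequality their $C^l$-norms grow polynomially in $d$. The maximum principle also holds in $\mD$, because $\Delta_\phi f=\Delta f+m\nabla^2f(\mathbf n,\mathbf n)$ on the equator.

Fix $s\geq0$, $K>2k$ and a positive $h\in\mD$. For positive $w\in\mD$, set
\[ Y_w:=w^{-1}(A_w,s,\xi_w),\qquad \tau_w:=h^{1/k}w^{K/k-1},\qquad \mN[w]:=F(Y_w,\tau_w)\in\mD . \]
Let $\mS$ be the set of such $w$ with $\mN[w]>0$ on $M$. Thus every $w\in\mS$ lies in $\mU_s$ and satisfies $p^s(w)>hw^K$.

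There are two elementary bounds. First,
\begin{equation}
\label{eqn:sub}
\text{a constant $a>0$ lies in $\mS$ whenever $a^{2k}>a^K\max h$.}
\end{equation}
Second, let $\eta\in\mD$ be positive, let $w\in\mS$, and set $t:=\max w/\eta$. At the maximum point, $p_1(w)\leq t^2p_1(\eta)$. Lemma~\ref{lem:cone}(3) then gives
\begin{equation}
\label{eqn:super}
t^K\min(h\eta^K)\leq\bigl(t^2\max p_1(\eta)+s\bigr)^k .
\end{equation}
In particular, $U:=\sup_{w\in\mS}w$ is bounded above and below by positive constants.

\begin{prop}
\label{prop:solve}
There are $w_i\in\mS$ such that $w_i\to U$ uniformly and $p^s(w_i)-hw_i^K\to0$ in $L^2(\nu)$.
\end{prop}

The main step is that the heat flow almost preserves $\mS$.

\begin{lem}
\label{lem:heat}
Given $0<a_0<a_1$, there is a constant $C$ with the following property. If $w\in\mD$, $a_0\leq w\leq a_1$ and $p_1(w)\geq0$, then $\min\mN[H_tw]\geq\min\mN[w]-Ct$ for all $t\geq0$.
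\end{lem}

\begin{proof}
Write $w$ for $H_tw$, and set $\omega:=\ln w$ and $\square:=\partial_t-\Delta_\phi$. On tensors, $\Delta_\phi$ denotes the rough weighted Laplacian. The pointwise Bochner formula gives
\begin{equation}
\label{eqn:good}
\square\Bigl(w-\frac{|\nabla w|^2}w\Bigr)=2w\bigl(|D^2\omega|^2+\Ric_\phi^m(\nabla\omega,\nabla\omega)\bigr)\geq2a_0|D^2\omega|^2 .
\end{equation}
Hence $\square(p_1(w)/w)\geq0$, and the condition $p_1(w)\geq0$ is preserved. This condition reads $(N-2)|\nabla\omega|^2\leq N+2\Delta_\phi\omega$. Consequently,
\[ \Lambda:=1+|\nabla w|^2+|D^2w|\leq C(1+|D^2\omega|). \]

Since $F$ is concave and $O(n)$-invariant, $\square\mN[w]\geq dF(\square Y_w,\square\tau_w)$. Recall that
\[ Y_w=\Bigl(2D^2w+\Bigl(w-\frac{|\nabla w|^2}w\Bigr)\one,\ \frac sw,\ \mR^{1/2}\nabla w\Bigr). \]
Applying $\square$ to $s/w$, to $\mR^{1/2}\nabla w$ and to $\tau_w$ gives terms of size $O(\Lambda)$. In case (C) we also have $\square D^2w=O(\Lambda)$, since this is a second-order linear expression in $w$ with smooth coefficients.

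In case (H) the coefficients are singular, and we compute on $\{v>0\}$. Set $S:=\nabla^2w-\lp\beta,\nabla w\rp g$. We have $\nabla\beta=-g-\beta\otimes\beta$, and $\nabla^2w+wg$ is a Codazzi tensor. Hence
\begin{align*}
\nabla^2\lp\beta,\nabla w\rp&=\nabla_\beta\nabla^2w-2S-S\beta\otimes\beta-\beta\otimes S\beta,\\
\nabla^2\Delta w&=\Delta\nabla^2w-2n\nabla^2w+2(\Delta w)g .
\end{align*}
These identities and the trace of the first one give
\[ \square D^2w=-2N(D^2w)^\circ+\bigl(-m(S\beta\otimes\beta+\beta\otimes S\beta),\,2S(\beta,\beta)\bigr). \]
The first term is $O(\Lambda)$. In a frame which diagonalizes $S$, the pairing of $dF$ with the second term is
\[ 2\sum_i\beta_i^2S_i\Bigl(\frac{\partial F}{\partial b}-m\frac{\partial F}{\partial B_i}\Bigr). \]
This is nonnegative by~\eqref{eqn:sign}, since $B_i-b=2S_i$ at $Y_w$.

Recall that $dF$ is bounded and $\partial_eF=1$. Using~\eqref{eqn:good}, we obtain in both cases
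\[ \square\mN[w]\geq2a_0|D^2\omega|^2-C(1+|D^2\omega|)\geq-C . \]
By continuity this holds on all of $M$, and the maximum principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
We first record two ways of producing elements of $\mS$.

Let $w_1,w_2\in\mS$. Consider the regularized maximum $w=w_2+\varrho(w_1-w_2)$, where $\varrho$ is smooth and convex and $\varrho(t)=\max(t,0)$ for $|t|\geq\epsilon$. Where $|w_1-w_2|\leq\epsilon$, the difference $Y_w-\varrho'Y_{w_1}-(1-\varrho')Y_{w_2}$ lies within $O(\epsilon)$ of $\overline\Gamma$. By Lemma~\ref{lem:F}, $w\in\mS$ when $\epsilon$ is small.

Next, fix a constant $a>0$ so small that $\tau_a\leq a/2$; then $a\in\mS$. Let $w\in\mD$ with $w\geq a$, let $0\leq\epsilon\leq1$, and set $w':=(1-\epsilon)w+\epsilon a$. Then
\[ Y_{w'}-(1-\epsilon)Y_w-\epsilon ae\in\overline\Gamma,\qquad \tau_{w'}\leq(1-\epsilon)\tau_w+\epsilon\tau_a . \]
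Since $F(ae,\tau_a)=a-\tau_a$, Lemma~\ref{lem:F} gives
\begin{equation}
\label{eqn:mix}
\mN[w']\geq(1-\epsilon)\mN[w]+\epsilon a/2 .
\end{equation}

\emph{Regularity.} By the first construction and the Lindel\"of property, $U$ is the pointwise limit of an increasing sequence $f_j\in\mS$ with $f_j\geq a$. For $t>0$, $H_tf_j\to H_tU$ smoothly, so Lemma~\ref{lem:heat} gives $\mN[H_tU]\geq-Ct$. By~\eqref{eqn:mix}, there is a constant $C_1$ such that
\[ w_t:=(1-C_1t)H_tU+C_1ta\in\mS \]
for all small $t>0$. Hence $w_t\leq U$, and so $H_tU\leq U+Ct$. Applying $H_{t'}$ and letting $t\to0$ gives $\Delta_\phi H_{t'}U\leq C$ for all $t'>0$. Thus $\Delta_\phi w_t\leq C$. Since $p_1(w_t)>0$, both $|\nabla w_t|$ and $p_1(w_t)$ are uniformly bounded. Lemma~\ref{lem:cone}(3) then bounds $D^2w_t$ uniformly.

Since $H_tU\geq H_tf_j$ for each $j$, we have $\liminf_{t\to0}w_t\geq U$. Therefore $w_t\to U$ in $C^1$, and $U\in C^{1,1}$. As $\Delta_\phi H_tU$ is bounded, $U$ lies in the domain of $\Delta_\phi$, and $\Delta_\phi w_t$ converges in $L^2$. By~\eqref{eqn:bochner}, so does $D^2w_t$. Along a sequence $t_i\to0$ we then have $D^2w_{t_i}\to D^2U$ almost everywhere. In particular, $\mN[U]\geq0$ almost everywhere.

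\emph{The equation.} Suppose that $U$ is twice differentiable at an interior point $x_0$, with $\mN[U](x_0)>0$. In coordinates centered at $x_0$, let $\pi$ be the second-order Taylor polynomial of $U$, and set $f:=\pi+\epsilon(r^2/4-|x|^2)$. Take $\epsilon$ small, and then $r$ small. Then $\mN[f]>0$ on $\overline{B_r}$, $f<U$ near $\partial B_r$, and $f(x_0)>U(x_0)$. For small $t$, a regularized maximum of $f$ and $w_t$ in $B_r$, extended by $w_t$, lies in $\mS$ and exceeds $U$ at $x_0$. This is a contradiction.

Thus $\mN[U]=0$, and hence $p^s(U)=hU^K$, almost everywhere. The proposition follows by bounded convergence.
\end{proof}

\section{The sharp Sobolev inequalities}
\label{sec:sobolev}

Let $r(u):=\bigl(\int u^{-N}\bigr)^{-1/N}$ be the constant with the same weighted volume as $u$. For constants, $\mG_k(r)=(r^{2k-N}-1)/(N-2k)$, which means $-\ln r$ if $2k=N$. Our goal is the following statement.

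\begin{thm}
\label{thm:general}
In case \textup{(C)} or \textup{(H)}, let $u\in C^\infty(M)$ be positive with $p_j(u)\geq0$ for $1\leq j\leq k-1$. Then
\begin{equation}
\label{eqn:general}
\mG_k(u)\geq\mG_k(r(u)).
\end{equation}
If these $p_j(u)$ are positive, then equality holds if and only if $u$ is one of the functions listed in Theorem~\ref{thm:obata}.
\end{thm}

In the next two subsections we continue to assume that $\mR>0$ in case (C). We write $z=u^N$, $\tilde z=\tilde u^N$, and so on.

\subsection{The elliptic cone}

We first treat $\mU_0$, replacing the volume by a truncated subcritical integral.

\begin{prop}
\label{prop:elliptic}
Inequality~\eqref{eqn:general} holds on $\mU_0$.
\end{prop}

\begin{proof}
Fix $u_0\in\mU_0$ and $\gamma\in(0,1)$. Let $G\in C^1(\bR)$ equal $z^{-\gamma}$ on a compact interval in $(0,\infty)$ containing the range of $u_0^N$, and be affine on each side of this interval. Then $G$ is convex, $G'$ is Lipschitz, and $-G'$ lies between two positive constants. Define $r_*>0$ by $r_*^{-N\gamma}=\int u_0^{-N\gamma}$, and set
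\[ \mathcal C:=\Bigl\{u\in\mU_0:\int G(u^N)=G(r_*^N)\Bigr\}. \]
Note that $u_0\in\mathcal C$. We will show that $\mG_k\geq\mG_k(r_*)$ on $\mathcal C$; the proposition follows on letting $\gamma\to1$. Below, $C$ depends only on $G$, $r_*$ and the space.

We claim that for each $u\in\mathcal C$ and $\epsilon>0$ there are $\tilde u\in\mathcal C\cap\mD$ and $c>0$ such that
\begin{gather}
\label{eqn:step1}
C^{-1}\leq\tilde u\leq C,\qquad C^{-1}\leq c\leq C,\qquad \bigl\|p_k(\tilde u)\tilde z^{-2}+cG'(z)\bigr\|_{L^2}\leq\epsilon,\\
\label{eqn:step2}
\mG_k(u)\geq\mG_k(\tilde u)+C^{-1}\bigl\|G'(\tilde z)-G'(z)\bigr\|_{L^2}^2-\epsilon .
\end{gather}
Apply Proposition~\ref{prop:solve} with $s=0$, $K=2N$ and $h\in\mD$ uniformly close to $-G'(z)$. This yields $w\in\mU_0\cap\mD$ such that $p_k(w)w^{-2N}$ is as close to $-G'(z)$ in $L^2$ as we wish. By~\eqref{eqn:sub}, and by~\eqref{eqn:super} with $\eta=1$, we may assume that $C^{-1}\leq w\leq C$. Choose $t>0$ so that $\tilde u:=tw\in\mathcal C$. Then $t\min w\leq r_*\leq t\max w$, so~\eqref{eqn:step1} holds with $c=t^{2k-2N}$.

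If the approximation is close enough, depending on $u$, then~\eqref{eqn:convex} gives
\[ \mG_k(u)\geq\mG_k(\tilde u)+\frac cN\int G'(z)(z-\tilde z)-\epsilon . \]
Since $\int G(\tilde z)=\int G(z)$, and $G$ is convex with Lipschitz derivative,
\[ \int G'(z)(z-\tilde z)=\int\bigl[G(\tilde z)-G(z)-G'(z)(\tilde z-z)\bigr]\geq C^{-1}\int|G'(\tilde z)-G'(z)|^2 . \]
This proves~\eqref{eqn:step2}.

Applying~\eqref{eqn:convex} at the constant $r_*$ gives
\begin{equation}
\label{eqn:atconstant}
\mG_k(\tilde u)\geq\mG_k(r_*)-C\int|\tilde z-r_*^N| .
\end{equation}
Together with the claim, this shows that $\inf_{\mathcal C}\mG_k$ is finite. Apply the claim to a minimizing sequence $u_i$, with $\epsilon_i\to0$. By~\eqref{eqn:step2}, the sequence $\tilde u_i$ is also minimizing and $G'(\tilde z_i)-G'(z_i)\to0$ in $L^2$. Hence
\[ p_k(\tilde u_i)-c_i\varphi(\tilde u_i)\to0\quad\text{in }L^2,\qquad\text{where }\varphi(u):=-u^{2N}G'(u^N). \]

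Because $\gamma<1$, the derivative of the locally Lipschitz function $\varphi$ has a positive lower bound on each compact subset of $(0,\infty)$. Set $\Phi_i:=(c_i\varphi)^{(k-1)/k}$ and $q_i:=p_k(\tilde u_i)^{1/k}$. Then $\Phi_i(\tilde u_i)-q_i^{k-1}\to0$ in $L^2$. By Lemma~\ref{lem:L4}, $\tilde u_i^2+|\nabla\tilde u_i|^2-q_i$ is bounded in $L^2$. Proposition~\ref{prop:obata} and Lemma~\ref{lem:cone}(4) therefore give $\int|\nabla\tilde u_i|^2\to0$. By the Poincar\'e inequality and the constraint, $\tilde u_i\to r_*$ in $L^2$. Now~\eqref{eqn:atconstant} gives $\inf_{\mathcal C}\mG_k\geq\mG_k(r_*)$.
\end{proof}

\subsection{The larger cone}

We next decrease the parameter $s$ in small steps, without increasing the energy.

\begin{lem}
\label{lem:descent}
Given $0<a_0<a_1$, there is a constant $C_0>1$ with the following property. Let $0\leq s'\leq s$ and $\epsilon>0$, and let $u\in\mU_s$ satisfy $a_0<u<a_1$. Then there is a $\tilde u\in\mU_{s'}$ such that $a_0<\tilde u<u$ and
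\[ \mG_k(u)\geq\mG_k(\tilde u)+\bigl(s-C_0(s-s')\bigr)d-\epsilon,\qquad d:=\mG_{k-1}(\tilde u)-\mG_{k-1}(u)\geq0 . \]
\end{lem}

\begin{proof}
Let $\delta>0$, and choose $\eta\in\mD$ with $\max(a_0,u-\delta)<\eta<u$. Apply Proposition~\ref{prop:solve} with parameter $s'$ and $h=\eta^{-K}$. For large $K$, \eqref{eqn:sub} and~\eqref{eqn:super} give $a_0<U<u$.

Every $w\in\mU_{s'}$ with $a_0\leq w\leq a_1$ satisfies $\int p^{s'}(w)\leq C(a_0,a_1,s)$. To see this, apply~\eqref{eqn:convex} with $u_0=w$ and $u_1=a_0/2$, and use $\mG^{s'}(w)\geq\mG^{s'}(a_1)$. Hence $\int(U/\eta)^K\leq C(a_0,a_1,s)$. Since $t^K(1-t)\leq1/K$ for $t\geq0$, we deduce that
\[ \int(U/\eta)^K(u-U)\leq C(a_0,a_1,s)\,\delta+a_1/K . \]
Take $\delta$ small, then $K$ large, and then $\tilde u=w_i$ with $i$ large. We obtain $a_0<\tilde u<u$ and
\[ \frac1N\int p^{s'}(\tilde u)\tilde z^{-2}(z-\tilde z)\leq\epsilon . \]

On the other hand, let $u_t^N=z_t:=(1-t)\tilde z+tz$. By~\eqref{eqn:G} and~\eqref{eqn:lower},
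\[ d=\frac1N\int_0^1\Bigl(\int p_{k-1}(u_t)z_t^{-2}(z-\tilde z)\Bigr)dt\geq\frac1{C_0N}\int p_{k-1}(\tilde u)\tilde z^{-2}(z-\tilde z), \]
where $C_0$ depends only on $a_0$, $a_1$, $k$ and $N$. Since $p^s=p^{s'}+(s-s')p_{k-1}$, inequality~\eqref{eqn:convex} now gives
\[ \mG^s(u)\geq\mG^s(\tilde u)-\epsilon-C_0(s-s')d . \]
This is the desired inequality.
\end{proof}

\begin{cor}
\label{cor:larger}
Inequality~\eqref{eqn:general} holds on $\mU_s$ for every $s\geq0$.
\end{cor}

\begin{proof}
Let $u\in\mU_s$ and choose $a_0<\min u$, $a_1>\max u$ with $a_0>0$. Apply Lemma~\ref{lem:descent} $l$ times, at each step multiplying the parameter by $1-C_0^{-1}$. The coefficient of $d$ vanishes in these steps. Then apply the lemma once more with $s'=0$, noting that $d\leq\mG_{k-1}(a_0)-\mG_{k-1}(a_1)$. We obtain $\tilde u\in\mU_0$ with $\tilde u<u$ and
\[ \mG_k(u)\geq\mG_k(\tilde u)-(l+1)\epsilon-C(1-C_0^{-1})^ls . \]
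Proposition~\ref{prop:elliptic} gives $\mG_k(\tilde u)\geq\mG_k(r(\tilde u))\geq\mG_k(r(u))$. Let $\epsilon\to0$, and then $l\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\epsilon>0$, the difference $A_{u+\epsilon}/(u+\epsilon)-A_u/u$ equals $f\one$ with $f\geq\epsilon$. By~\eqref{eqn:p}, $p_j(u+\epsilon)\geq\epsilon^{2j}$ for $j\leq k-1$. By continuity of~\eqref{eqn:general}, we may thus assume that $p_1(u),\dotsc,p_{k-1}(u)$ have a positive lower bound. In case (C) we may also assume $\mR>0$: replacing $g$ by $(1-\delta)g$ adds $(N-1)\delta g$ to $\mR$, and it keeps $p_1(u)>0$ when $\delta$ is small.

The function $p_k(u)$ is bounded below. This is clear in case (C). In case (H), write $A_u=(B,b)$. Then $B$ is bounded, $b$ is bounded below because $p_1(u)>0$, and $p_k$ is a polynomial in $b$ with positive leading coefficient. By Lemma~\ref{lem:cone}(2), $u\in\mU_s$ for large $s$, and Corollary~\ref{cor:larger} gives~\eqref{eqn:general}.

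The derivative of $\mG_k(u)-\mG_k(r(u))$ in the direction $u\psi$ is
\[ -\int\bigl(p_k(u)-r(u)^{2k}\bigr)u^{-N}\psi . \]
Suppose that $p_1(u),\dotsc,p_{k-1}(u)$ are positive and that equality holds. Varying $u$ on compact subsets of $\{v>0\}$ shows that $p_k(u)$ is constant, so Theorem~\ref{thm:obata} applies. Conversely, for each $u$ listed in that theorem, $(u^{-2}g,u^{-1}v)$ is a rescaled pullback of $(g,v)$ by a conformal transformation. Hence $p_k(u)=r(u)^{2k}$. These functions thus form a connected family of critical points of $\mG_k(u)-\mG_k(r(u))$. The family contains the constants, so equality holds along it.
\end{proof}

Theorem~\ref{thm:cd} is case (C) of Theorem~\ref{thm:general}, rewritten by Lemma~\ref{lem:energy}. Corollary~\ref{cor:qe}, after rescaling so that $\lambda=\frac{N-2}2$, and Theorem~\ref{thm:hemisphere} follow from Theorems~\ref{thm:obata} and~\ref{thm:general} together with~\eqref{eqn:dictionary} and~\eqref{eqn:G}.

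\begin{remark}
\label{rk:sharp}
Theorem~\ref{thm:hemisphere} fails for $(n,m,k)=(4,1,2)$. Let $u=\sqrt{1+t^2}+tx_{n+1}$ with $t>0$. Then $A_u=(g,1+2tu/v)$, so $p_1(u)>0$ and $p_2(u)=1+\frac{4tu}{5v}>0$. Using $\int v^{-1}=\frac83$, $\int v=\frac8{15}$ and $\int v^2=\frac13$, we find
\[ \ln\int p_2(u)u^{-5}-\frac15\ln\int u^{-5}=-\frac{142}{225}\,t^2+O(t^3), \]
which is negative for small $t$.
\end{remark}

\section{Stability of weighted Einstein manifolds}
\label{sec:stable}

In this section $(M^n,g,v,m,0)$ is a closed weighted Einstein manifold with $\lambda,\kappa>0$. We keep the notation $D^2$, $\one$ and $X^\circ$. Since $\mu=0$, we may rescale $g$ and $v$ separately so that $2\lambda=\kappa=N-2$. Set $\rho:=v^{-1}$. The definition of $P_\phi^m$ and~\cite[Lemma~3.1]{Case} give
\begin{equation}
\label{eqn:we}
\Ric_\phi^m=(N-1-m\rho)g,\qquad \Delta_\phi\ln\rho=N-1-(N+m-2)\rho .
\end{equation}
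In particular, $\bar\rho:=\int\rho=\frac{N-1}{N+m-2}$.

Given $\psi\in C^\infty(M)$, write $x:=\int\psi$, $y:=\int\rho\psi$ and $\Var\psi:=\int(\psi-x)^2$. Let $L:=-\Delta_\phi-N+m\rho$. In this normalization, the forms of~\cite[Proposition~6.5]{Case} are
\begin{align*}
I_1[\psi]&=\int\psi L\psi+\frac1N(Nx-my)^2+my^2,\\
I_2[\psi]&=\int\rho\bigl(|\nabla\psi|^2-(N-1)\psi^2+(m-1)\rho\psi^2\bigr)+(N-1)y^2 .
\end{align*}
(In $I_1$ we have restored a factor $\lambda$ multiplying the variance, which homogeneity requires.) In the variational cases, the second variation of $\mY_k$ is a positive multiple of
\[ (N-2k)I_1+\frac{2m(k-1)}{N-1}I_2 . \]

We first treat $I_2$. The argument is a Riemannian form of Nguyen's proof of the dimensional Brascamp--Lieb inequality~\cite{Nguyen}.

\begin{lem}
\label{lem:I2}
If $m>1$, then $I_2\geq0$, with equality exactly on $\bR v$.
\end{lem}

\begin{proof}
Integrating by parts and using~\eqref{eqn:we} gives
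\[ I_2[\psi]=\int v|\nabla(\rho\psi)|^2-(N-1)\Var(\rho\psi). \]
It thus suffices to show that every nonzero eigenvalue $\Lambda$ of $-\mathcal L$, where $\mathcal Lf:=\delta_\phi(v\nabla f)$, exceeds $N-1$.

For the rest of this proof, all derivatives and norms refer to $\bar g:=v^{-2}g$. Then $\nu$ is proportional to $\rho^{-N}\dvol_{\bar g}$, and $\mathcal Lf=\rho\Delta f-(N-1)\lp\nabla\rho,\nabla f\rp$. Moreover, \eqref{eqn:we} gives
\[ \rho\Ric_{\bar g}+(N-2)\nabla^2\rho=(N-2)\bar g . \]
Therefore the vector field
\[ V:=\rho^{2-N}\bigl(\nabla_{\nabla f}\nabla f-\Delta f\,\nabla f\bigr)+(N-2)\rho^{1-N}\lp\nabla\rho,\nabla f\rp\nabla f \]
satisfies
\[ \rho^N\operatorname{div}V=\rho^2\Bigl(|\nabla^2f|^2-\frac{(\Delta f)^2}{N-1}\Bigr)+(N-2)\Bigl(\rho|\nabla f|^2-\frac{(\mathcal Lf)^2}{N-1}\Bigr). \]
Let $\mathcal Lf=-\Lambda f$ with $f$ nonconstant. Since $N-1>n$, the first term has positive integral. As $\int\rho|\nabla f|^2=\Lambda\int f^2$, we conclude that $\Lambda>N-1$.
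\end{proof}

The next identity links the two forms.

\begin{lem}
\label{lem:I1I2}
Set $X_\psi:=D^2\psi+\psi\one-(0,\rho\psi)$. Then
\[ (N-1)I_1[\psi]+\frac{N-1}N\Var(L\psi)=mI_2[\psi]+\int|X_\psi^\circ|^2 . \]
\end{lem}

\begin{proof}
Let $X_0:=D^2\psi+\psi\one$, with second entry $b_0$. By~\eqref{eqn:bochner} and~\eqref{eqn:we},
\[ \int(\tr X_0)^2-|X_0|^2=-\int(N-1)\bigl(|\nabla\psi|^2-N\psi^2\bigr)+m\rho|\nabla\psi|^2 . \]
Also,
\[ (\tr X_\psi)^2-|X_\psi|^2=(\tr X_0)^2-|X_0|^2-2m\rho\psi(\tr X_0-b_0)+m(m-1)\rho^2\psi^2 , \]
and $\rho(\tr X_0-b_0)=\delta_\phi(\rho\nabla\psi)+(N-1)\rho\psi$. Hence
\[ \int(\tr X_\psi)^2-|X_\psi|^2=-(N-1)\int\psi L\psi+m\bigl(I_2[\psi]-(N-1)y^2\bigr). \]
Now use $\tr X_\psi=-L\psi$ and $\int L\psi=my-Nx$.
\end{proof}

We also need a gradient estimate. Set $\Theta:=|\nabla v|^2+v^2-2v$ and $W:=\nabla^2v+(v-1)g$.

\begin{lem}
\label{lem:gradient}
It holds that $\tr W=-(m-1)\Theta/v$. If $m>1$, then $\Theta\leq0$, and hence
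\[ \int|\nabla\ln\rho|^2\leq2\bar\rho-1=\frac n{N+m-2}. \]
\end{lem}

\begin{proof}
The equations~\eqref{eqn:we} are equivalent to the formula for $\tr W$ and $\Ric=(n-1)g+mW/v$. We have $\nabla\Theta=2W\nabla v$, and so $\operatorname{div}W=\nabla\tr W+\frac m{2v}\nabla\Theta$. At a maximum point of $\Theta$, it follows that
\[ 0\geq\frac12\Delta\Theta=|W|^2+\lp\nabla\tr W,\nabla v\rp-(v-1)\tr W=|W|^2+(m-1)\frac{\Theta(\Theta+v)}{v^2}. \]
Thus $\Theta\leq0$; that is, $|\nabla\ln\rho|^2\leq2\rho-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $m>1$. By Lemma~\ref{lem:I2}, it remains to treat $I_1$. Its polarization satisfies
\[ I_1[\psi,1]=\frac{m\bar\rho}N\bigl((N+m)y-Nx\bigr),\qquad I_1[1]=\frac{mn\bar\rho}{N(N+m-2)}>0 . \]
Hence it suffices to prove positivity on the hyperplane $\mH:=\{Nx=(N+m)y\}$, which is the $I_1$-orthogonal complement of the constants.

Let $\psi$ minimize $I_1$ on $\mH$ subject to $\Var\psi=1$, and let $\epsilon$ be the minimum. The Euler equation also holds when tested against constants, so it reads $L\psi+Ny=\epsilon(\psi-x)$. Lemmas~\ref{lem:I2} and~\ref{lem:I1I2} give
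\begin{equation}
\label{eqn:eps}
(N-1)\,\epsilon\Bigl(1+\frac\epsilon N\Bigr)=mI_2[\psi]+\int|X_\psi^\circ|^2\geq0 .
\end{equation}

We claim that $\epsilon>-N$. Since $\psi\in\mH$,
\[ \epsilon+N=\int|\nabla\psi|^2+m\int\rho\psi^2-\frac{m(N+m)}Ny^2 . \]
This is positive if $y=0$. In general, \eqref{eqn:we} gives $\int\lp\nabla\psi,\nabla\ln\rho\rp=-\frac nNy$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:gradient} then yield
\[ \int|\nabla\psi|^2\geq\frac{n(N+m-2)}{N^2}y^2,\qquad \int\rho\psi^2\geq\frac{N+m-2}{N-1}y^2 . \]
Therefore
\[ \epsilon+N\geq\frac{n\bigl((N-1)(N-2)-m\bigr)}{N^2(N-1)}\,y^2 . \]
The coefficient is positive because $N-2\geq m$ and $N-1>1$. This proves the claim, and~\eqref{eqn:eps} gives $\epsilon\geq0$.

Suppose that $\epsilon=0$. Then $\psi$ is a nonzero multiple of $v$ by Lemma~\ref{lem:I2}, and $X_v^\circ=0$. Since $X_v=(W+g,\,1+\Theta/v)$, we have $W=(\Theta/v)g$. Comparing traces with Lemma~\ref{lem:gradient} gives $\Theta=0$ and $W=0$. Then $v=2$ at every critical point, so $v\equiv2$ and $W=g$. This is a contradiction. Hence $\epsilon>0$.

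Finally, for any $m>0$, the round sphere with $\Ric=(N-2)\bar\rho\,g$ and $\rho\equiv\bar\rho$ satisfies~\eqref{eqn:we}. If $\psi$ is a first spherical harmonic with $\int\psi^2=1$, then
\[ I_1[\psi]=\frac{m(m-1)}{(n-1)(N+m-2)},\qquad I_2[\psi]=\frac{(m-1)\bar\rho^{\,2}}{n-1}. \]
Both vanish when $m=1$, and both are negative when $0<m<1$.
\end{proof}

\end{document}
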